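\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Z{\mathcal Z}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\hf{{\textstyle\frac12}}

\title{Zeta functions for tuples of Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum a complex power of a polynomial $P$ over all $n$-tuples of Riemann zeros,
allowing Hurwitz shifts and Lerch twists. The sum is meromorphic in the whole
plane unless $P$ has a ``resonance'' at infinity. For real $P$ we obtain
necessary and sufficient conditions: for all parameters if $n\le2$, and for
generic parameters in any dimension. Polar parts and trace identities are
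computed for even elliptic $P$. Essouabri's continuation theorem for sums over
integers is shown to fail for the Riemann zeros, because of pairs of nearby
primes. No unproved hypothesis is used.
\end{abstract}

\section{Introduction}

Write the nontrivial zeros of $\zeta$, with multiplicities, as
$\rho=\hf\pm i\tau_k$, where $\Re\tau_k>0$ and $|\Im\tau_k|<\hf$.
Fix $c>0$, different from every $\Re\tau_k$, and let $\T$ be the family of the
$\tau_k$ with $\Re\tau_k>c$. (For $c<\tau_1\approx14.13$ no zero is omitted.)
Our subject is the Dirichlet series
\begin{equation}\label{ZP}
\Z_P(s;\alpha,a)=\sum_{\tau\in\T^n}e^{i\alpha\cdot\tau}\,P(\tau+a)^{-s},
\qquad \alpha\in\R^n,\quad a\in[0,\infty)^n,
\end{equation}
where $P$ is a polynomial in $n$ variables. We abbreviate $\Z_P(s;0,0)$ to
$\Z_P(s)$.

\medskip

The case $n=1$ is well understood. After early work by Mellin \cite{Me},
Delsarte \cite{De} and others, Voros \cite{V1} treated $P=z^2+v$ and $P=z+a$,
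obtaining the meromorphic continuation, the polar parts and infinitely many
special values. Lerch twists occur in \cite{Fu,JL}. Later work extends the
theory to the zeros of other zeta functions \cite{V2,FJS} and computes the
associated heat expansion \cite{Co}. Like Voros, we sum over the complex numbers
$\tau_k$. With their real parts instead, continuation already runs into open
zero-density problems when $n=1$ \cite{BISS}.

For $n\ge2$, the only series of type (\ref{ZP}) that we have found in the
literature belong to the linear form $z_1+\cdots+z_n+{\rm const}$. They underlie
Kurokawa's tensor products \cite{Ku,Ak,Ta}. Double sums over the zeros of another
kind were used by Korevaar \cite{Ko} to reformulate the prime-pair conjecture.

Sums over {\sl integers\/} have a much fuller theory, which goes back to Mellin
and Mahler and includes the hypoelliptic case \cite{Li}. Essouabri \cite{Es}
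proved that $\sum_{m_j\ge1}P(m)^{-s}$ is meromorphic in $\C$ whenever the real
polynomial $P$ tends to $+\infty$ on $[1,\infty)^n$ and its complex zeros stay
at a positive distance from that set. De Crisenoy \cite{dC} showed that fully
twisted sums are entire under a decay condition on the quotients
$\partial^\gamma P/P$.

\medskip

{\sl We extend Voros' continuation theorem to polynomials in any number of
variables, and we locate the point at which such an extension breaks down.}

The natural guess would be that Essouabri's theorem carries over to the Riemann
zeros. It does not. The frequencies dual to the integers form a lattice, whereas
those dual to the zeros are the numbers $\pm\log p^k$, whose differences are
dense. They interact when $P$ varies on a bounded scale in two large and
comparable variables. We call this a resonance.

Sec.~2 defines resonances and converts (\ref{ZP}) into oscillatory integrals.
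Sec.~3 continues (\ref{ZP}) for every non-resonant $P$ (Theorem~\ref{T1}).
Sec.~4 gives explicit polar parts and trace identities (Theorem~\ref{T2}).
Sec.~5 proves a converse (Theorem~\ref{T3}), and with it the necessary and
sufficient conditions. Sec.~6 exhibits an untwisted series with a singularity
that is not a pole (Theorem~\ref{T4}). Sec.~7 collects the results and says
what remains open.

\medskip

Notations: $\Xi(u)=u(u-1)\pi^{-u/2}\Gamma(u/2)\zeta(u)=\Xi(1-u)$;
$\Lambda$ is von Mangoldt's function; $m,m'$ in sums weighted by $\Lambda$ are
prime powers; and
\[
\F=\{0\}\cup\{\pm\log m:\ \Lambda(m)\neq0\}.
\]
The letter $\eta$ stands for a small positive constant and $C$ for a large one.
Both may change from line to line.

\section{Admissible polynomials and contour integrals}

\subsection{Admissibility and resonances}

Fix $b>\hf$ and let $D=\{\Re z\ge c,\ |\Im z|\le b\}$. A polynomial
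$P\in\C[z_1,\dots,z_n]$ of degree $d$ is {\sl admissible\/} if

(i) its zeros stay at a positive distance from $D^n$;

(ii) $|P(z)|\to\infty$ as $z\to\infty$ in $D^n$.

\noindent This is Essouabri's hypothesis, with a tube wide enough to contain the
critical strip. We fix a branch of $\log P$ on $D^n$. A real $P$ is taken to be
positive, with real logarithm, at the real points.

On any complex line through $z\in D^n$, the roots of $P$ are at distance at
least $\eta$ from $z$. Hence $|P(z+h)|\le2^d|P(z)|$ for $|h|\le\eta$. The formulae
of Cauchy and Taylor then give, for $z\in D^n$ and $h\in\C^n$,
\begin{equation}\label{Q}
q_\gamma(z):=\partial^\gamma P(z)/P(z)=O(1),\qquad
|P(z+h)|\ll(1+|h|)^d|P(z)|.
\end{equation}
The argument of $P$ varies by at most $d\pi$ along a segment, so it is bounded on
$D^n$. By \L ojasiewicz's inequality \cite{BCR}, $|P(z)|\gg|z|^\eta$ there. Thus
(\ref{ZP}) converges absolutely in a right half-plane independent of
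$(\alpha,a)$.

In the spirit of H\"ormander's localizations at infinity \cite[\S10.2]{Ho}, put
\[
\delta_j(z)=\sum_{\gamma:\ \gamma_j\ge1}|q_\gamma(z)| .
\]
By Taylor's formula, a bounded displacement within $D^n$ changes $\delta_j$ by at
most a bounded factor. Along a sequence of points of $D^n$, call the variable
$z_j$ {\sl rough\/} if $|z_j|\to\infty$ while $\delta_j$ stays bounded below.
We say that $P$ is
\begin{itemize}
\item {\sl resonant\/} if, along some sequence, two different variables
$z_j,z_k$ are rough and $|z_j|\asymp|z_k|$;
\item {\sl fully resonant\/} if, along some sequence tending to infinity, each
variable is either bounded or rough.
\end{itemize}

Here are some examples.
\begin{itemize}
\item If $n=1$, then $P$ is never resonant.
\item Elliptic and hypoelliptic polynomials have no rough variable, since
$\delta_j\to0$ at infinity. Neither do polynomials with positive coefficients,
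since $\delta_j\ll1/|z_j|$. The latter are admissible for large $c$ if they
involve every variable.
\item For $v>1$, large $c$ and $b$ close to $\hf$, the polynomial
$(z_1-z_2^2)^2+vz_1$ is admissible. It is not hypoelliptic, because $z_2$ is
rough along $z_1=z_2^2$. It is non-resonant, because $z_1$ is never rough.
\item For $r>2b$, the polynomial $z_1[(z_1-z_2)^2+r^2]$ is admissible, resonant
and fully resonant.
\end{itemize}

\subsection{Summation over the zeros}

Let $f$ be holomorphic on $D$ and $O(|z|^{-2})$ there. Integrate
$f(z)\,d\log\Xi(\hf+iz)$ around $D$, closing the contour at the usual heights
where $\zeta'/\zeta\ll\log^2$ \cite[Ch.~9]{Ti}. The functional equation gives
\begin{equation}\label{SUM}
\sum_{\tau\in\T}f(\tau)=\int_{-b}^bf(c+iy)k(y)\,dy+
\sum_\pm\int_c^\infty f(x\pm ib)K_\pm(x)\,dx,
\end{equation}
where $k$ is smooth and
\begin{equation}\label{K}
K_\pm(x)=\frac1{2\pi}\frac{\Xi'}{\Xi}(\hf+b\mp ix)
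=g_\pm(x)-\frac1{2\pi}\sum_m\frac{\Lambda(m)}{\sqrt m}\,m^{\pm i(x\pm ib)} .
\end{equation}
By Stirling's series, $g_\pm(x)-\frac1{4\pi}\log x$ is a smooth function of
$1/x\in[0,1/c]$. We call {\sl amplitude\/} any function
$A_1(1/x)\log x+A_0(1/x)$ with $A_0,A_1$ smooth on $[0,1/c]$. The $k$-th
derivative of an amplitude is $x^{-k}$ times an amplitude.

Choose a smooth $\chi$ that vanishes on a neighbourhood of $(-\infty,c]$ and
equals $1$ on $[c+1,\infty)$. Write $K_\pm=(1-\chi)K_\pm+\chi K_\pm$, and expand
the second term by (\ref{K}). Doing this in each variable, for $\Re s$ large,
we express $\Z_P(s;\alpha,0)$ as a series of integrals
\begin{equation}\label{I}
I(s,\xi)=\int P(z)^{-s}\,e^{i\Phi}\prod_{j=1}^ng_j(x_j)\,dx,
\qquad \Phi=\sum_{j\in J}\xi_jx_j .
\end{equation}
Each variable has one of three types.
\begin{itemize}
\item {\sl Bounded\/}: $z_j$ runs over a segment with parameter $x_j$, and $g_j$
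is smooth.
\item {\sl Non-oscillating\/}: $z_j=x_j\pm ib$ with $x_j\ge c$, and $g_j$ is an
amplitude. This type occurs only if $\alpha_j\in\F$.
\item {\sl Oscillating\/} ($j\in J$): $z_j=x_j\pm ib$, $g_j$ is an amplitude
vanishing near $c$, and $\xi_j$ is a nonzero element of $\alpha_j+\F$.
\end{itemize}
Only finitely many contours and functions $g_j$ occur. As $\F$ is discrete, the
$|\xi_j|$ are bounded below. The frequency $\alpha_j\pm\log m$ carries a
coefficient $O(\Lambda(m)m^{-1/2-b})$. Since $b>\hf$, {\sl any bound for
$I(s,\xi)$ that is polynomial in $|\xi|$ can be summed over $\xi$}.

\section{Meromorphic continuation for non-resonant polynomials}

\subsection{The result}

\begin{theorem}\label{T1}
Let $P$ be admissible and $a\in[0,\infty)^n$.

{\rm(a)} If $P$ is non-resonant, then $\Z_P(s;\alpha,a)$ is meromorphic in $\C$
for every $\alpha\in\R^n$. Its poles have order at most $2n$. They lie in a
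decreasing arithmetic progression of rational numbers that does not depend on
$\alpha$.

{\rm(b)} If $P$ is not fully resonant and no $\alpha_j$ lies in $\F$, then
$\Z_P(s;\alpha,a)$ is entire.
\end{theorem}

The order $2n$ is attained by $P=z_1\cdots z_n$ at $s=1$, since
$\sum\tau_k^{-s}$ has a double pole there \cite{V1}.

The hypotheses pass from $P$ to $P(\cdot+a)$, so we take $a=0$. Part (a) follows
from Sec.~2.2 and the next lemma, which is also needed in Sec.~6.

\begin{lemma}\label{L1}
Suppose that $P$ is non-resonant, or that $|J|\le1$. Then $I(s,\xi)$ is
meromorphic in $\C$, with poles of order at most $2n$ in a decreasing rational
progression depending only on $P$ and the contours. On each compact set of values
of $s$, it is $O((1+|\xi|)^C)$ after multiplication by a polynomial in $s$ that
clears those poles.
\end{lemma}

\subsection{Proof of Lemma \ref{L1} and of part (b)}

The use of resolution of singularities for complex powers is due to Atiyah
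\cite{At} and Bernstein--Gelfand, and it is also the basis of \cite{Es}. Here we
must control, in addition, the dependence on $\xi$.

\medskip\noindent{\sl Step 0: charts.}
Replace each unbounded variable $x_j$ by $t_j=1/x_j$, so that the domain of
integration becomes a box. Up to a monomial in the $t_j$, each $\partial^\gamma P$
is then $U_\gamma+iV_\gamma$ with $U_\gamma,V_\gamma$ real polynomials.

We use Hironaka's theorem \cite{Hi} in the following form. Given finitely many
nonzero real polynomials, there is a proper analytic map from a manifold onto
$\R^n$, an isomorphism outside a null set, such that the polynomials and the
Jacobian become monomials times units in suitable local coordinates $u$. Recall
also that if $U$, $V$ and $U-V$ are of that form, then one of $U,V$ divides the
other \cite[Lemma~4.7]{BM}.

Apply this to the equations of the faces of the box, to the $t_j-t_k$, and to the
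nonzero polynomials among $U_\gamma,V_\gamma,U_\gamma-V_\gamma$. Up to a null set,
the box pulls back to a finite union of local orthants $\{u_l>0\}$. On each of
them
\[
P=u^{-p}\cdot{\rm unit},\qquad x_j=u^{-e_j}\cdot{\rm unit}\ \ (x_j\mbox{ unbounded}),
\qquad dx=u^{\nu-{\bf1}}\cdot{\rm unit}\cdot du ,
\]
with $p,e_j\in\mathbb N^n$ and $\nu\in\mathbb Z^n$. The vectors $e_j$ are totally
ordered componentwise. Each nonzero $q_\gamma$ is bounded, so it is a monomial
with nonnegative exponents times a unit. By (ii), $p_l>0$ exactly when some
$e_{jl}>0$. If $p_l=0$, then $\nu_l\ge1$.

In a given chart let $E$ be the set of $l$ such that $e_{jl}>0$ for some $j\in J$.
The phase $\Phi$ is singular only where some $u_l$ with $l\in E$ vanishes. Call
$l\in E$ {\sl good\/} if there is $j\in J$ such that $e_{jl}>0$ and $u_l$ divides
every $q_\gamma$ with $\gamma_j\ge1$. Otherwise call $l$ {\sl bad}.

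Let $l$ be bad, and let $u_l\to0$ with the other coordinates fixed. Then every
$z_j$ with $j\in J$ and $e_{jl}>0$ is rough, and it has size $u_l^{-e_{jl}}$.
Under either hypothesis of the lemma we conclude:
\begin{equation}\label{DIST}
\mbox{for bad $l$, the positive numbers among the $e_{jl}$ $(j\in J)$ are distinct.}
\end{equation}

\medskip\noindent{\sl Step 1: good indices.}
For $\Re s$ large, integrate (\ref{I}) by parts $N$ times in each $x_j$, $j\in J$.
There are no boundary terms. The quotient $\partial^\beta(P^{-s})/P^{-s}$ is a
combination of products $q_{\gamma^1}\cdots q_{\gamma^k}$ with
$\sum\gamma^i=\beta$ and $|\gamma^i|\le d$, whose coefficients are polynomials in
$s$. Each derivative falling on $g_j$ produces a factor $t_j$. So, for every
$j\in J$, every resulting term has at least $N'=\lceil N/d\rceil$ factors taken
from $t_j$ and the $q_\gamma$ with $\gamma_j\ge1$.

Now pass to the charts by a partition of unity. We obtain finitely many integrals
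\begin{equation}\label{CH}
\int_{u>0}u^{sp+\nu-{\bf1}}(\log u)^\beta\,e^{i\Phi}\,\psi(u,s)\,du,
\qquad|\beta|\le n .
\end{equation}
Here $\psi$ is smooth up to the boundary, compactly supported in $u$, and entire
in $s$. It is divisible by $u_l^{N'}$ for every good $l$.

\medskip\noindent{\sl Step 2: bad indices.}
Let $e=e_{j_0}$ be the largest of the $e_j$, $j\in J$; its support is $E$. If $l$
is bad, (\ref{DIST}) shows that $e_l>e_{jl}$ for all other $j\in J$. Therefore
\[
W_l:=u^e\,u_l\partial_l\Phi=\xi_{j_0}U+u_l\sum_{j\in J}\xi_jV_j ,
\]
with $U$ a unit and the $V_j$ analytic. It follows that $|W_l|\gg1$ for
$u_l\le\eta/|\xi|$.

Use cutoffs in the variables $|\xi|u_l$ to split (\ref{CH}) into pieces of two
kinds.
\begin{itemize}
\item On the first kind, $u_l\le\eta/|\xi|$ for some bad $l$. We integrate by
parts $N$ times using
\[
e^{i\Phi}=\frac{u^e}{iW_l}\,u_l\partial_l\,e^{i\Phi}.
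\]
No boundary term arises for $\Re s$ large, because $p_l>0$. The form (\ref{CH})
is preserved, and $\psi$ becomes divisible by $u^{Ne}$.
\item On the second kind, $u_l\gg1/|\xi|$ for every bad $l$. We may then divide
$\psi$ by powers of these $u_l$ at a cost polynomial in $|\xi|$.
\end{itemize}
In both cases $\psi=\psi_1\prod_{l\in E}u_l^{N'}$, where each derivative of
$\psi_1$ is bounded polynomially in $|\xi|$, locally uniformly in $s$.

\medskip\noindent{\sl Step 3: continuation.}
Given $k$, take $N$ so large that $e^{i\Phi}\prod_{l\in E}u_l^{N'}$ is of class
$C^{nk}$ up to the boundary. Then the $C^{nk}$ norm of $e^{i\Phi}\psi$ is
polynomial in $|\xi|$. Integrate by parts $k$ times in each $u_l$ with $p_l>0$,
each time taking a primitive of the power-logarithm factor. This continues
(\ref{CH}) to the half-plane where all these $p_l\Re s+\nu_l+k$ are positive.

The only denominators are powers, of exponent at most $\beta_l+1$, of the factors
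$sp_l+\nu_l+i$ with $0\le i<k$. A pole therefore has order at most
$n+|\beta|\le2n$. The vectors $p$ and $\nu$ do not depend on $k$ or $N$. As $k$ is
arbitrary, Lemma~\ref{L1} is proved.

\medskip\noindent{\sl Part} (b).
Here no variable is of non-oscillating type, so $E=\{l:p_l>0\}$. A bad $l$ would
give a sequence along which each variable is bounded or rough. Hence all
$l\in E$ are good. After Step~1, the integrals (\ref{CH}) converge absolutely,
uniformly in $\xi$, in any prescribed half-plane $\Re s>-C$ once $N$ is large.
\qed

\section{Polar parts and trace identities}

Let $c<\tau_1$. Suppose that the admissible polynomial $P$ is real and even in
each variable, and that its leading form $P_d$ is positive on
$\R^n\setminus\{0\}$. This class generalizes $z^2+v$. We need two results of
Voros \cite{V1} on $\Z(\sigma)=\sum_k\tau_k^{-2\sigma}$:
\[
\Z(-k)=\frac{(-1)^k}{4^k}\Bigl(1-\frac{E_{2k}}8\Bigr)\quad(k\ge0),
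\]
\[
\mathcal R_k:=\mathop{\rm Res}_{\sigma=1/2-k}\Z(\sigma)
=\frac{(-1)^k}{8\pi k}(1-2^{1-2k})B_{2k}\quad(k\ge1),
\]
where $E_{2k}$ and $B_{2k}$ are the Euler and Bernoulli numbers. For even $g$,
define the formal series
\begin{align}\label{L}
\mathcal L_\eps[g]={}&\frac1{2\pi\eps}\int_0^\infty g(x)\log\frac x{2\pi\eps}\,dx
+\sum_{k\ge0}\Z(-k)\frac{g^{(2k)}(0)}{(2k)!}\,\eps^{2k}\nonumber\\
&+2\sum_{k\ge1}\mathcal R_k\,\eps^{2k-1}\,
{\rm f.p.}\!\int_0^\infty g(x)x^{-2k}dx ,
\end{align}
where f.p.\ is Hadamard's finite part.

\begin{theorem}\label{T2}
Expand $\exp(-\eps^dP(x/\eps))$ in powers of $\eps$, apply $\mathcal L_\eps$ in
each variable, and write the result as
\[
\sum_{k\ge0}\sum_{l=0}^nc_{k,l}\,t^{-s_k}\Bigl(\log\frac1t\Bigr)^l,
\qquad t=\eps^d,\quad s_k=\frac{n-k}d .
\]
Then $\Gamma(s)\Z_P(s)$ is holomorphic away from the $s_k$, and near $s_k$
\[
\Gamma(s)\Z_P(s)=\sum_{l=0}^n\frac{l!\,c_{k,l}}{(s-s_k)^{l+1}}+O(1).
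\]
This determines all polar parts of $\Z_P$, and its finite parts at
$s=0,-1,-2,\dots$. The pole at $n/d$ has order exactly $n+1$, with
$c_{0,n}=(2\pi d)^{-n}\int_{x>0}e^{-P_d(x)}dx$.
\end{theorem}

\begin{proof}
Let $g$ be even, holomorphic and rapidly decreasing on $|\Im x|\le1$. We claim
that $\sum_kg(\eps\tau_k)\sim\mathcal L_\eps[g]$ as $\eps\to0$, with each
remainder bounded by finitely many of the seminorms $\sup(1+|x|)^N|g(x)|$.
(The Gaussian case is the expansion in \cite{Co}.)

Weil's explicit formula reads
\[
\sum_kg(\eps\tau_k)=g\Bigl(\frac{i\eps}2\Bigr)+\int_0^\infty g(\eps x)
\Bigl[\omega(x)-\frac1\pi\sum_m\frac{\Lambda(m)}{\sqrt m}\cos(x\log m)\Bigr]dx,
\]
where the sum over $m$ is integrated termwise and
$\omega(x)=\frac1{2\pi}[\Re\frac{\Gamma'}\Gamma(\frac14+\frac{ix}2)-\log\pi]$.
By a shift of contour, the integral belonging to $m$ is
$O(\eps^{-1}m^{-1/\eps})$. So the primes contribute $O(\eps^N)$ for every $N$.

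By Stirling's series,
\[
\omega(x)=\frac1{2\pi}\log\frac x{2\pi}+\sum_{k=1}^Mb_kx^{-2k}+\omega_M(x),
\qquad\omega_M(x)=O(x^{-2M-2})\quad(x\to\infty).
\]
Integrate each term against $g(\eps x)$ as a finite part. These integrals scale
exactly, since $g$ is even. In the term with $\omega_M$, replace $g(\eps x)$ by
its Taylor polynomial of degree $2M-2$. The error is $O(\eps^{2M})$, because
$x^{2M}\omega_M$ is integrable on $(0,\infty)$.

We obtain an expansion of the shape (\ref{L}), with constants independent of $g$
in place of $\Z(-k)$ and $\mathcal R_k$. For $g=e^{-x^2}$ and $t=\eps^2$, the
Mellin transform of the left side is $\Gamma(\sigma)\Z(\sigma)$. Its residues
identify the constants and prove the claim.

Thanks to the seminorm bounds, the claim can be applied in one variable after
another to $\exp(-\eps^dP(x/\eps))$. This function is smooth in $\eps\ge0$ with
values in the space of rapidly decreasing holomorphic functions on the tube.
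Hence the series in the theorem is the asymptotic expansion of
$\Theta(t)=\sum_{\tau\in\T^n}e^{-tP(\tau)}$. Finally,
$\Gamma(s)\Z_P(s)-\int_0^1t^{s-1}\Theta(t)\,dt$ is entire, because
$\Re P(\tau)\gg|\tau|^d$ for all but finitely many $\tau$.
\end{proof}

For example, with $L=\log(1/t)-\gamma-2\log4\pi$ and $\gamma$ Euler's constant,
\[
\sum_ke^{-t\tau_k^2}=\frac L{8\sqrt{\pi t}}+\frac78+\frac{\sqrt t}{48\sqrt\pi}+O(t).
\]
Squaring shows that, for $P=z_1^2+z_2^2$,
\[
\Z_P(s)\sim\frac1{32\pi(s-1)^3}\quad(s\to1),\qquad
\Z_P(s)=\frac1{192\pi s}+\frac{49}{64}-\frac{\log4\pi}{96\pi}+O(s)\quad(s\to0).
\]

\section{Fully resonant polynomials}

\subsection{The converse, and the resulting criteria}

\begin{theorem}\label{T3}
Let $P$ be real, admissible and fully resonant. For all $(\alpha,a)$ outside a
meagre subset of $\R^n\times(0,\infty)^n$, the function $\Z_P(s;\alpha,a)$ cannot
be continued meromorphically, along any path, to any point of the half-plane
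$\Re s<0$.
\end{theorem}

Together with Theorem~\ref{T1}(b), this settles the generic case in every
dimension.

\begin{corollary}\label{C1}
Let $P$ be real and admissible. Then $\Z_P(s;\alpha,a)$ is meromorphic in $\C$
for a non-meagre set of parameters if and only if $P$ is not fully resonant.
\end{corollary}

\begin{corollary}\label{C2}
Let $P$ be real and admissible. Suppose that $n\le2$, or that $P$ is a product of
factors $\ell(z)^2+v$ with $\ell$ a real linear form and $v\in\R$. Then
$\Z_P(s;\alpha,a)$ is meromorphic in $\C$ for all $(\alpha,a)$ if and only if $P$
is non-resonant. For such products, this means that no $\ell$ has coefficients
of both signs.
\end{corollary}

\begin{proof}
For $n\le2$, a resonant polynomial is fully resonant by definition, so
Theorems~\ref{T1} and~\ref{T3} apply.

Consider a product. If no $\ell$ has mixed signs, no variable is ever rough.
Suppose instead that some $\ell$ has coefficients of opposite signs at $z_j$ and
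$z_k$. Let $x_j\asymp x_k\to\infty$ with $\ell(x)$ and the other variables fixed.
For each factor $F$, the polynomials $F(x+h)/F(x)$ have bounded coefficients by
(\ref{Q}). Along a subsequence they all converge to nonzero limits. One of these
limits depends on $h_j$ and $h_k$, so their product does too. Thus $z_j$ and $z_k$
are rough, and $P$ is both resonant and fully resonant.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Write $\hat\phi(z)=\int\phi(\alpha)e^{i\alpha\cdot z}d\alpha$. Suppose that the
continuation exists for a non-meagre set of parameters.

\medskip\noindent{\sl Step 1: a uniform bound.}
Take a chain of overlapping rational discs that starts in the half-plane of
convergence and ends with a disc $\Delta\subset\{\Re s<0\}$, and take an integer
$M$. Consider the parameters for which $\Z_P$ continues holomorphically along the
chain with modulus at most $M$. By Vitali's theorem they form a closed set, on
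which the continuation depends continuously on the parameters. A path can always
be moved off the poles, so these countably many sets cover our non-meagre set.
One of them therefore contains an open box $B\times B'$.

Integrate over $\alpha$ against $\phi(\alpha)e^{-i\alpha\cdot Y}$, with
$\phi\in C_c^\infty(B)$. The resulting series is entire in $s$, since $\hat\phi$
decreases rapidly on horizontal tubes. By analytic continuation along the chain,
\begin{equation}\label{BD}
\Bigl|\sum_{\tau\in\T^n}P(\tau+a)^{-s}\hat\phi(\tau-Y)\Bigr|\le M\|\phi\|_1
\qquad(s\in\Delta,\ a\in B',\ Y\in\R^n).
\end{equation}

\medskip\noindent{\sl Step 2: localization at infinity.}
Along a sequence as in the definition of full resonance, let $J\ne\emptyset$
index the rough variables and $I$ the bounded ones. (If $I$ is empty, ignore it
below.) After bounded displacements, the sequence is real and its
$I$-coordinates form the fixed vector ${\bf c}=(c,\dots,c)$.

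The conditions $\delta_j\ge\eta$ $(j\in J)$ are semialgebraic. The curve selection
lemma \cite{BCR} therefore gives a curve $X(t)\in\R^J$, defined by Puiseux series
at $t=\infty$, such that
\[
X_j(t)\asymp t^{\lambda_j},\quad\lambda_j>0,\qquad
\delta_j({\bf c},X(t))\ge\eta\qquad(j\in J).
\]
Put $N(t)=P({\bf c},X(t))\gg t^\eta$ and $P_t(z,h)=P(z,X(t)+h)/N(t)$.

The coefficients of $P_t$ are Puiseux series, and they are bounded by (\ref{Q}).
So they converge, with error $O(t^{-\eta})$, to those of a real polynomial
$P_\infty(z,h)$. This polynomial depends on every $h_j$, $j\in J$.

By (\ref{Q}), $|P_t(z,h)|\gg(1+|z|+|h|)^{-d}$ whenever $(z,X(t)+h)\in D^n$. The
same bound thus holds for $P_\infty$ when $z\in D^I$ and all $|\Im h_j|\le b$.
Treating $|z|+|h|\le t^{\eta'}$ and its complement separately, with $\eta'$ small,
we get for fixed $s$
\[
P_t^{-s}-P_\infty^{-s}\ll t^{-\eta}(1+|z|+|h|)^C .
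\]

In (\ref{BD}) take $\phi=\phi_I\otimes\phi_J$, $Y_I=0$ and $Y_J=X(t)-a_J$.
Divide by $N(t)^{-s}$, whose modulus grows like a power of $t$ since $\Re s<0$.
A unit interval at height $T$ contains $O(\log T)$ zeros, so
\begin{equation}\label{GS}
\sum_{\tau_J\in\T^J}G(\tau_J-Y_J)=O(t^{-\eta}),
\end{equation}
where
\[
G(h)=\hat\phi_J(h)\sum_{\tau_I\in\T^I}P_\infty(\tau_I+a_I,h)^{-s}\hat\phi_I(\tau_I).
\]
The function $G$ is holomorphic and rapidly decreasing for $|\Im h_j|\le b$. It
does not depend on $t$ or on $a_J$.

\medskip\noindent{\sl Step 3: separating the frequencies.}
Let $\tilde G(\xi)=\int_{\R^J}G(h)e^{i\xi\cdot h}dh$, so that
$\tilde G(\xi)\ll\exp(-b\sum|\xi_j|)$. Apply (\ref{SUM}) and (\ref{K}) in each
variable of (\ref{GS}). Up to $O(t^{-\eta})$, we may drop the segments, replace
$g_\pm(x_j)$ by $g_\pm(Y_j)$, and extend the half-lines to full lines. Moving
these lines to the real axis gives
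\[
\sum_{\xi\in\F^J}\tilde G(\xi)\,e^{i\xi\cdot(X(t)-a_J)}\prod_{j\in J}w_j(\xi_j)
=O(t^{-\eta}),
\]
where $w_j(0)=\frac{\lambda_j}{2\pi}\log t+O(1)$ and
$w_j(\pm\log m)=-\Lambda(m)/(2\pi\sqrt m)$.

Suppose that $\tilde G(\xi)\neq0$ for some $\xi\in\F^J$. Let $k$ be the largest
number of zero coordinates of such a $\xi$. Divide by $(\log t)^k$, and let
$t\to\infty$ along a sequence on which every $e^{i\xi\cdot X(t)}$ converges. We
find
\[
\sum_\xi C_\xi\,e^{-i\xi\cdot a_J}=0\qquad(a_J\in B'_J),
\]
where the $C_\xi$ are independent of $a_J$ and not all zero. This series converges
absolutely for $|\Im a_j|<b-\hf$. It is therefore analytic and vanishes on all of
$\R^J$, which forces every $C_\xi$ to vanish. This contradiction shows that
\begin{equation}\label{G0}
\tilde G(\xi)=0\qquad(\xi\in\F^J).
\end{equation}

\medskip\noindent{\sl Step 4: removing the bounded variables.}
Let $u$ be a function of polynomial growth on $\T$, and suppose that
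$\sum u(\tau)\hat\phi(\tau)=0$ for all smooth $\phi$ supported in some interval.
Then $u=0$. Indeed, $\sum u(\tau)e^{i\alpha\tau}$ is holomorphic for
$\Im\alpha>0$, and its distributional boundary value vanishes on the interval. By
the reflection principle it vanishes identically. Let $\Im\alpha\to+\infty$.
The finitely many terms with least $\Re\tau$ then form a trigonometric polynomial
in $\Im\alpha$ that tends to $0$, so they vanish. Induction does the rest.

Applying this to (\ref{G0}) in each variable of $I$ in turn, we see that the term
of each single $\tau_I$ vanishes. Take all coordinates of $\tau_I$ equal to a real
element of $\T$, which exists by Hardy's theorem. Choose $a_I\in B'_I$ so that
$p(h)=P_\infty(\tau_I+a_I,h)$ still depends on every $h_j$. Then $p>0$ on $\R^J$,
and
\begin{equation}\label{GAP}
\int_{\R^J}p(h)^{-s}\hat\phi(h)\,dh=0
\end{equation}
for $s\in\Delta$ and every smooth $\phi$ supported in a translate $B_J+\xi$ with
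$\xi\in\F^J$. The left side is entire in $s$, so (\ref{GAP}) holds for all
$s\in\C$.

The ratio of consecutive primes tends to $1$. Hence the translates $B_J+\xi$ cover
$\Omega=\{\min_j|\alpha_j|>C\}$ for some $C$. By a partition of unity, (\ref{GAP})
holds for all $\phi\in C_c^\infty(\Omega)$.

\medskip\noindent{\sl Step 5: the contradiction.}
Choose $h_0\in\R^J$ at which no coordinate of $\theta=\nabla\log p(h_0)$ vanishes.
Choose $\varphi\in C_c^\infty(\R^J)$ with $\int\hat\varphi\ne0$. For large
$\lambda$, take $s=i\lambda$ and
\[
\hat\phi(h)=\hat\varphi\bigl(\lambda^{3/4}(h-h_0)\bigr)\,
e^{i\lambda\theta\cdot(h-h_0)} .
\]
Then $\phi$ is supported within $O(\lambda^{3/4})$ of $\lambda\theta$, and so in
$\Omega$. Substitute $h=h_0+\lambda^{-3/4}y$. By dominated convergence, the
integral (\ref{GAP}) equals
\[
\lambda^{-3|J|/4}\,p(h_0)^{-i\lambda}\Bigl(\int\hat\varphi+o(1)\Bigr),
\]
which is not zero. \qed

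\section{An untwisted series and pairs of primes}

Theorem~\ref{T3} leaves room for the hope that $\alpha=a=0$ always behaves well.
We rule this out with a polynomial that, for $r=1$, is a known test case in the
integer theory \cite{dC}. That prime pairs govern double sums over the zeros is
the theme of \cite{Ko}. The singularity below needs no conjecture about them.

\begin{theorem}\label{T4}
For every $r>1$, the series
\[
\sum_{j,k\ge1}\Bigl(\tau_j\bigl[(\tau_j-\tau_k)^2+r^2\bigr]\Bigr)^{-s}
\]
continues meromorphically to $\Re s>1-r$. It has no meromorphic continuation to a
neighbourhood of $s=1-r$.
\end{theorem}

By \cite{Es}, the same series with $j,k$ in place of $\tau_j,\tau_k$ is
meromorphic in $\C$.

\begin{proof}
Take $c<\tau_1$ and $\hf<b<r/2$, and put $W(u)=u^2+r^2$. We write $\equiv$ for
equality up to a function meromorphic in $\C$. Lemma~\ref{L1} disposes of all
terms with $|J|\le1$, so the series is
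\[
\equiv\frac1{4\pi^2}\sum_{m,m'}\frac{\Lambda(m)\Lambda(m')}{\sqrt{mm'}}
\sum_{\epsilon,\epsilon'=\pm1}\iint\chi(x_1)\chi(x_2)\,
\frac{m^{i\epsilon z_1}\,m'^{\,i\epsilon'z_2}}{z_1^s\,W(z_1-z_2)^s}\,dx_1dx_2 ,
\]
where $z_1=x_1+i\epsilon b$ and $z_2=x_2+i\epsilon'b$.

\medskip\noindent{\sl The integral over $x_2$.}
Replace $\chi(x_2)$ by $1$ on the whole real line. On the support of the
difference, $1+|x_1-x_2|\asymp x_1+|x_2|$. So $N$ integrations by parts in each
variable gain a factor $x_1^{-N}(1+|x_2|)^{-N}$, and the change is an entire
function. Move the $z_2$-line to $z_1+\R$. The integral over $z_2$ becomes
$m'^{\,i\epsilon'z_1}\sqrt\pi\,\kappa_s(\log m')/\Gamma(s)$, where
\begin{equation}\label{KAP}
\kappa_s(u)=\int_0^\infty e^{-r^2y-u^2/4y}\,y^{s-3/2}dy
=2\Bigl(\frac u{2r}\Bigr)^{s-1/2}K_{s-1/2}(ru).
\end{equation}
This is entire in $s$, and $|\kappa_s|\le\kappa_{\Re s}$. The asymptotics of the
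Bessel function give $\kappa_s(u)\asymp u^{s-1}e^{-ru}$ for $u\ge\log2$, locally
uniformly in real $s$.

\medskip\noindent{\sl The integral over $x_1$.}
It remains to sum the integrals
\[
H(s,\lambda)=\int\chi(x_1)z_1^{-s}e^{i\lambda z_1}dx_1,\qquad
\lambda=\epsilon\log m+\epsilon'\log m'.
\]
We have $|e^{i\lambda z_1}|\le m^{-b}m'^{\,b}$. Since $b>\hf$ and $r-b>\hf$, the
weights
\[
\frac{\Lambda(m)\Lambda(m')}{\sqrt{mm'}}\,m^{-b}m'^{\,b}\,|\kappa_s(\log m')|
\]
are summable, locally uniformly in $s$. By integration by parts, the terms with
$|\lambda|\ge1$ have an entire sum. Those with $\lambda=0$ have a meromorphic sum.

If $0<|\lambda|<1$, then $\epsilon'=-\epsilon$ and $m\asymp m'$. For
$0<\Re s<1$, complete the contour by a segment from the origin. This gives
\[
H(s,\lambda)=\Gamma(1-s)(-i\lambda)^{s-1}-H_0(s,\lambda),
\]
where $H_0$ is an integral over a bounded path. Expanding $e^{i\lambda z_1}$ shows
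that $H_0$ is meromorphic in $s$, with at most simple poles at the positive
integers, and that it is locally bounded elsewhere, uniformly in $|\lambda|<1$.
The identity therefore holds for all $s$, and the $H_0$ have a meromorphic sum.
Adding the two values of $\epsilon$, we find that the series is
\[
\equiv\frac{\Gamma(1-s)\sin(\pi s/2)}{2\pi^{3/2}\,\Gamma(s)}\,R(s),
\]
\[
R(s)=\sum_{0<|\log(m/m')|<1}\frac{\Lambda(m)\Lambda(m')}{\sqrt{mm'}}\,
\Bigl|\log\frac m{m'}\Bigr|^{s-1}\kappa_s(\log m').
\]

\medskip\noindent{\sl The singularity.}
For real $s$, and with $m'=m+h$, the general term of $R$ is
\[
\asymp\Lambda(m)\Lambda(m+h)\,|h|^{s-1}\,m^{-r-s}(\log m)^{s-1}.
\]
The series converges for large $s$, since $r>1$.

At $s=1-r$ we use the sieve bound
$\sum_{m\le X}\Lambda(m)\Lambda(m+h)\ll X|h|/\varphi(|h|)$, uniform for
$0<|h|\ll X$ \cite[Ch.~3]{HR}, where $\varphi$ is Euler's function. The block
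$2^k\le m<2^{k+1}$ then contributes $O(k^{-r})$. So $R$ converges at $s=1-r$, and
hence on $[1-r,\infty)$.

On the other hand, the prime number theorem shows that $[X,2X]$ contains
$\gg X/\log X$ pairs of consecutive primes at distance $O(\log X)$. They
contribute $\gg X^{1-r-s}(\log X)^{-C}$. So $R$ diverges for $s<1-r$.

By (\ref{KAP}), $R(s)=\int_0^\infty y^s\,d\mu(y)$ for a positive measure $\mu$.
The range $y>1$ contributes an entire function. Landau's theorem
\cite[Ch.~II, \S5]{Wi} says that the Laplace transform of a positive measure is
singular at its abscissa of convergence. Hence $R$ is holomorphic for
$\Re s>1-r$ and singular at $1-r$. It stays bounded as $s\downarrow1-r$, so this
singularity is not a pole. Multiplication by a nonzero meromorphic function
cannot turn it into a pole or remove it.
\end{proof}

\section{Recapitulation of the results}

Table~1 lists what has been proved for admissible $P$. The continuation theorems
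of \cite{V1} for $z^2+v$ and $z+a$ belong to its first line, with $n=1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
$P$ & $(\alpha,a)$ & $\Z_P(s;\alpha,a)$ & Reference\\
\hline
non-resonant & all & meromorphic, poles of order $\le2n$ & Thm~\ref{T1}(a)\\
not fully resonant & no $\alpha_j$ in $\F$ & entire & Thm~\ref{T1}(b)\\
real, even, elliptic & $(0,0)$ & explicit poles, trace identities & Thm~\ref{T2}\\
real, fully resonant & generic & no continuation to $\Re s<0$ & Thm~\ref{T3}\\
$z_1[(z_1-z_2)^2+r^2]$ & $(0,0)$ & non-polar singularity at $1-r$ & Thm~\ref{T4}\\
\hline
\end{tabular}
\caption{Zeta functions over $n$-tuples of Riemann zeros.}
\end{table}

For real $P$, Corollary~\ref{C1} is an exact criterion for generic parameters in
every dimension. Corollary~\ref{C2} is an exact criterion for all parameters when
$n\le2$, and in every dimension for products of factors $\ell^2+v$.

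Two questions are not settled here. The first concerns $n\ge3$ and polynomials
that are resonant but not fully resonant: we have no criterion for the twists with
some $\alpha_j\in\F$. The second is whether every fully resonant real $P$ already
fails at $\alpha=a=0$. We have proved this only for the family of
Theorem~\ref{T4}.

\end{document}
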